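\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=23mm]{geometry}
\usepackage{booktabs,tabularx,array}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\Y}{\mathcal Y}
\newcommand{\dd}{\mathrm d}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\wt}{\widetilde}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Short proofs for biharmonic defects]{Short proofs of the measurement
count and collision rates for planar biharmonic point defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

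\begin{document}

\begin{abstract}
We give short proofs of Tokmagambetov's two main results on recovering a pair
of planar biharmonic point defects from data on a circular arc.
On a separated class, seven readings with one input have a Lipschitz inverse
at every small shift, and six do not suffice in general.
At separation $h$, a fixed finite response matrix recovers the positions with
loss $h^{-2}$ and the strengths with loss $h^{-3}$, and both powers are sharp.
Our proof of the collision bounds uses inputs that excite one defect at a
time, an inequality for three point masses, and the symmetry of the response.
It treats close and distant pairs together, and it removes the assumption that
the strengths are positive.
\end{abstract}
\maketitle

\section{Introduction}

A point defect in a thin plate carries three real parameters, two for its site
and one for its coupling. Tokmagambetov \cite{T} determined how many exterior
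readings recover two such defects, and how quickly the recovery deteriorates
when the defects approach each other. We look for the shortest route to these
two answers.

The operator is $\Delta^2+\alpha_1\delta_{x_1}+\alpha_2\delta_{x_2}$ in the
plane, with distinct sites $X=(x_1,x_2)$ and real nonzero strengths
$\alpha_j=1/b_j$. Let $G_\lambda$ be the Green function of $\Delta^2+\lambda$,
$\lambda>0$. The defects add a term of rank two to this kernel. The values and
normal derivatives of that term on an arc of a surrounding circle form the
response
\begin{equation}\label{eq:response}
 F_\lambda(X,b)=-W_XQ^{-1}W_X^*,\qquad
 Q=\diag(b_1,b_2)+\bigl(G_\lambda(x_i-x_j)\bigr)_{i,j},
\end{equation}
where the $j$th column of $W_X$ is the pair of traces of
$G_\lambda(\cdot-x_j)$.

\subsection{The two results and their classes}

Write $p=(X,b)$ and $\wt p=(Y,\wt b)$ for two configurations with sites in a
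compact set $K$ inside the circle. We prove the following statements, which
are Theorems 3.7, 4.3, 4.4 and Corollary 4.5 of \cite{T}.

\begin{enumerate}
\item \emph{The count on a separated class.}
Assume $|x_1-x_2|\ge d_0>0$ and $0<b_*\le|b_j|\le b^*$. At each small enough
$\lambda$, one input and seven tests give a bi-Lipschitz map from unordered
configurations to $\R^7$. If the two defects can be exchanged along a path in
the interior of the class, six readings cannot be injective
(Theorem~\ref{thm:seven}).

\item \emph{The losses at a collision.}
Let $\lambda>0$ be arbitrary, and assume $|x_1-x_2|\ge h$ and
$0<b_-\le b_j\le b_+$. There is a finite-rank projection $P$, the same for
all $h$, such that after one relabeling
\[
 \|X-Y\|\le Ch^{-2}D,\qquad \|b-\wt b\|\le Ch^{-3}D,\qquad
 D=\|P(F_\lambda(p)-F_\lambda(\wt p))P\|.
\]
When $K$ contains a disk and $b_-<b_+$, neither power can be improved, and the
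critical noise level is $h^3$ (Theorems~\ref{thm:upper} and~\ref{thm:lower},
Corollary~\ref{cor:noise}).
\end{enumerate}

Our proof of the two inequalities in (2) gives more than is stated in
\cite{T}. They hold for bounded $b_j$ of either sign whenever the response is
defined, and $C$ does not depend on $\|Q^{-1}\|$.

\subsection{Method and earlier work}

The only earlier proof known to us is that of \cite{T}. For the collision
bounds it uses one input near each collision centre. This reduces the data to
a positive measure with two atoms, which is recovered from its moments up to
degree three. A compactness argument then joins the estimates near collisions
to a separate theory for distinct sites.

We use the factorization \eqref{eq:response} on both sides. There is an input
$a_j$ of norm $O(h^{-1})$ to which only the $j$th defect of $p$ responds, and
likewise an input $\wt a_j$ for $\wt p$. Applying the difference of the two
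responses to these inputs bounds the position error. The entry of that
difference between $a_j$ and $\wt a_j$ equals $b_j-\wt b_j$, up to a term
controlled by the position error. The only analytic ingredient is a linear
inequality for three point masses, in which neither $b$ nor $h$ appears.

The other parts keep the constructions of \cite{T} and shorten their
verification. The exterior energy argument, the seven harmonic tests, the
positivity of the charges at a small shift and the extremal family are all due
to that paper. So is the orientation obstruction, which we include without any
simplification. Table~\ref{tab:compare} lists what is replaced. No result of
\cite{T} is assumed.

\begin{table}[htbp]
\centering\small
\caption{Ingredients of the two proofs.}\label{tab:compare}
\begin{tabularx}{\linewidth}{@{}p{.17\linewidth}YY@{}}
\toprule
Step & In \cite{T} & Here\\
\midrule
Collision bounds & Four-node cubic interpolation; positive charges; covariance
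and skewness estimates; global and differential injectivity; gluing by
compactness & Three-node inequality; isolating inputs;
identity~\eqref{eq:reciprocity}\\ \addlinespace
Sharpness & Third-order operator expansion; logarithmic remainder; nonvanishing
cubic coefficient & One derivative bound along the family\\ \addlinespace
Seven fields & Runge theorem in $L^2$; interior estimates; power series
solutions & One use of Hahn--Banach\\ \addlinespace
Seven moments & Prony formulas; perturbation of roots & Two test
polynomials\\ \addlinespace
Green function & Bessel expansions; two-sided logarithmic bounds & The Fourier
integral and its scaling\\
\bottomrule
\end{tabularx}
\end{table}

The tools have their own history. Locating point scatterers from the range of
a response matrix is the MUSIC principle; see Kirsch \cite{Kirsch} and, with
multiple scattering, Gruber, Marengo and Devaney \cite{GMD}. Marengo and
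Gruber \cite{MG} also recover the strengths by a noniterative formula. For
exact data the range argument appears in \cite[Proposition 2.3]{T}. Li and
Liao \cite{LL} analyze MUSIC for clustered Fourier nodes through a least
singular value, and Fannjiang and Nguyen \cite{FN} prove stable localization
of separated scatterers from a perturbed range. Identity
\eqref{eq:reciprocity} is a finite-rank relative of Alessandrini's identity
\cite{Al}. The powers $2$ and $3$ were found for additive Fourier data by
Batenkov, Goldman and Yomdin \cite{BGY}.

Testing with a polynomial that vanishes at all nodes but one is a Prony-type
device, used for stability of point sources by El Badia and El Hajj
\cite{EE}. The interpolation bound in Lemma~\ref{lem:three} is a weak form of
Kergin's theorem \cite{Ke}, and we prove it directly. Approximation by duality
from a uniqueness theorem is classical \cite{Lax}.

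Section~\ref{sec:model} contains the notation and two lemmas common to both
results. Section~\ref{sec:seven} proves (1) and Section~\ref{sec:collision}
proves (2); they can be read independently. We identify
$x=(x^{(1)},x^{(2)})\in\R^2$ with $x^{(1)}+ix^{(2)}\in\C$ and write $z$ for
this complex coordinate. Measures and function spaces are real, and a measure
acts on complex polynomials by linearity.

\section{Boundary response and matching of pairs}\label{sec:model}

\subsection{Green function and measurements}

Suppressing $\lambda$ when it is understood, put
\[
 G(x)=\frac1{(2\pi)^2}\int_{\R^2}\frac{\cos(x\cdot\xi)}{|\xi|^4+\lambda}\,\dd\xi,
 \qquad g=G(0)=\frac1{8\sqrt\lambda}.
\]
Then $G$ is radial, $|G|\le g$ and $(\Delta^2+\lambda)G=\delta_0$. Since
$|\xi|/(|\xi|^4+\lambda)$ is integrable, $G$ is $C^1$ with bounded gradient.
We use the standard fact that a distributional solution of
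$(\Delta^2+\lambda)U=0$ on an open set is real analytic there
\cite[Section 8.6]{Ho}. In particular $G$ is analytic away from $0$.

Let $\gamma$ be a nonempty open arc of $\Gamma=\partial B(0,R)$. Let
$K\subset B(0,R)$ be compact, and choose a closed disk $\B\subset B(0,R)$
whose interior contains $K$. Set $\Y=L^2(\gamma)\oplus L^2(\gamma)$ and
\[
 \mathcal TU=(U,\partial_nU)|_\gamma,\qquad
 w(x)=\mathcal TG(\cdot-x),\qquad
 u_a(x)=\langle a,w(x)\rangle\quad(a\in\Y),
\]
where $n$ is the outward normal. The map $w:B(0,R)\to\Y$ is smooth, and
$W_Xc=c_1w(x_1)+c_2w(x_2)$.

Whenever $Q$ is invertible, \eqref{eq:response} defines a self-adjoint
operator $F(p)$ on $\Y$. To see its meaning, take a source $f$ and solve
$Qc=((G*f)(x_j))_j$. The function $U=G*f-\sum_jc_jG(\cdot-x_j)$ has
$U(x_j)=b_jc_j$, so it solves
$(\Delta^2+\lambda)U+\sum_j\alpha_jU(x_j)\delta_{x_j}=f$. Thus $F(p)$ is the
correction to the free resolvent kernel, traced in both variables.

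A \emph{reading} with input $a$ and test $a'$ is the number
$\langle a',F(p)a\rangle$. Unordered configurations are compared in the metric
\[
 d_2(p,\wt p)=\min_{\pi\in\mathfrak S_2}
 \bigl(\|X-Y_\pi\|^2+\|b-\wt b_\pi\|^2\bigr)^{1/2}.
\]
The map $b\mapsto1/b$ is bi-Lipschitz on $\{b_*\le|b|\le b^*\}$ for $b_*>0$.
On such a set, every estimate below for the inverse strengths therefore holds
for the strengths $\alpha_j$ as well, with other constants.

\subsection{Uniqueness and matching}

\begin{lemma}[Uniqueness from the arc]\label{lem:unique}
Let $T$ be a real distribution with compact support in $B(0,R)$. If
$T(u_a)=0$ for all $a\in\Y$, then $G*T$ vanishes on the unbounded component of
$\R^2\setminus\operatorname{supp}T$.
\end{lemma}
\begin{proof}
The tempered distribution $U=G*T$ solves $(\Delta^2+\lambda)U=T$, so it is
analytic off $\operatorname{supp}T$. Since
$\langle a,\mathcal TU\rangle=T(u_a)=0$ for all $a$, both $U$ and
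$\partial_nU$ vanish on $\gamma$. By analyticity they vanish on $\Gamma$.

Take a smooth $\psi$ equal to $0$ near $\operatorname{supp}T$ and to $1$ near
$\{|x|\ge R\}$. Then $(\Delta^2+\lambda)(\psi U)\in C_c^\infty$. Dividing its
Fourier transform by $|\xi|^4+\lambda$ shows that $\psi U$ is a Schwartz
function. Green's formula on the exterior thus has no boundary terms:
\[
 0=\int_{|x|>R}U\,(\Delta^2+\lambda)U
  =\int_{|x|>R}\bigl((\Delta U)^2+\lambda U^2\bigr).
\]
So $U=0$ for $|x|>R$, and analytic continuation finishes the proof.
\end{proof}

\begin{lemma}[Matching two pairs]\label{lem:match}
Suppose that $|x_1-x_2|\ge h$ and $|y_1-y_2|\ge h$, with $h>0$, and that
\[
 |y_j-x_1||y_j-x_2|\le\varepsilon,\qquad
 |x_j-y_1||x_j-y_2|\le\varepsilon\qquad(j=1,2).
\]
Then, after relabeling $y_1,y_2$ if necessary,
$|x_j-y_j|\le2\varepsilon/h$ for $j=1,2$.
\end{lemma}
\begin{proof}
Call two points close if their distance is at most $2\varepsilon/h$. In each
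product one factor is at least $h/2$, so each point is close to a point of the
other pair. If $x_j$ is not close to $y_j$ for some $j$, then $x_j$ is close
to $y_{3-j}$ and $y_j$ is close to $x_{3-j}$. In that case the exchanged
labeling works.
\end{proof}

\section{Seven readings for separated pairs}\label{sec:seven}

Fix $d_0>0$ and $0<b_*\le b^*<\infty$. Let $\mathcal C$ be any class of
unordered configurations with
\begin{equation}\label{eq:class}
 x_1,x_2\in K,\qquad |x_1-x_2|\ge d_0,\qquad b_*\le|b_j|\le b^*.
\end{equation}
We rule out six readings first and then construct seven.

\subsection{The exchange obstruction}

Regard a labeled configuration as a point $(x_1,b_1,x_2,b_2)\in\R^6$, and let
$\iota$ be the linear map that exchanges the two defects. Let
$\Omega\subset\R^6$ be the interior of the set of labeled configurations
representing $\mathcal C$. An \emph{interior exchange loop} is the image in
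$\mathcal C$ of a path in $\Omega$ from a point $p$ to $\iota p$.

\begin{proposition}[Six readings do not suffice]\label{prop:six}
If $\mathcal C$ has an interior exchange loop, there is no continuous
injection $\mathcal C\to\R^m$ with $m\le6$. There are compact classes of the
form \eqref{eq:class} with positive strengths that have such a loop.
\end{proposition}
\begin{proof}
Appending zeros, we may take $m=6$. An injection lifts to a continuous map
$\Phi:\Omega\to\R^6$ with $\Phi\circ\iota=\Phi$. It is locally injective
because $\iota$ has no fixed point in $\Omega$. By invariance of domain
\cite{Br}, $\Phi$ is a local homeomorphism, so it has a locally constant
orientation sign. The path shows that the signs at $p$ and $\iota p$ agree.
But $\iota$ is a product of three coordinate transpositions, so
$\det\iota=-1$, and $\Phi\circ\iota=\Phi$ makes the signs opposite.

For an example, let $K$ be a closed disk of diameter greater than $d_0$, and
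allow all $b_j$ in a nondegenerate positive compact interval. Place two equal
defects symmetrically about the centre, with all constraints strict, and
rotate them through the angle $\pi$.
\end{proof}

\subsection{Boundary fields, charges and seven moments}

Let $\varphi_0=1$, and let $\varphi_1,\ldots,\varphi_6$ be the real and
imaginary parts of $z,z^2,z^3$.

\begin{lemma}[Nearly polynomial fields]\label{lem:fields}
For every $\lambda>0$ there are $a_0,\ldots,a_6\in\Y$ whose fields
$u_k=u_{a_k}$ satisfy
$\|u_k-\varphi_k\|_{C^1(\B)}\le C\sqrt\lambda$, with $C$ depending only on $R$.
\end{lemma}
\begin{proof}
Fix $\chi\in C_c^\infty(\R^2)$ equal to $1$ near $\overline{B(0,R)}$, and put
\[
 f=\chi\varphi_k,\qquad H=G*\Delta^2f=f-\lambda\,G*f.
\]
Since $\lambda|G|\le\sqrt\lambda/8$, we have
$\|H-\varphi_k\|_{C^1(\B)}\le C\sqrt\lambda\,\|f\|_{W^{1,1}}$.

Suppose that $T\in C^1(\B)^*$ annihilates every $u_a$, and regard it as a
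distribution supported in $\B$. By Lemma~\ref{lem:unique}, $G*T=0$ on
$\{|x|>R\}$. This set contains the support of $\Delta^2f$, so
$T(H)=(G*T)(\Delta^2f)=0$. By the Hahn--Banach theorem, $H$ lies in the
$C^1(\B)$ closure of the linear space $\{u_a\}$. Choose $u_k$ within
$\sqrt\lambda$ of $H$.
\end{proof}

\begin{lemma}[Charges at a small shift]\label{lem:charges}
For all small $\lambda$, depending only on $R,d_0,b^*$, every configuration in
\eqref{eq:class} has $\det Q\ge1$, and the vector
\begin{equation}\label{eq:charges}
 A=g\,Q^{-1}\bigl(u_0(x_1),u_0(x_2)\bigr)^T
\end{equation}
lies in $[1/4,3/4]^2$.
\end{lemma}
\begin{proof}
Put $\rho=|x_1-x_2|\in[d_0,2R]$ and $\theta=g-G(x_1-x_2)$. All limits below
are uniform on the class as $\lambda\downarrow0$. Rotating and rescaling $\xi$
gives
\[
 (2\pi)^2\theta
 =\rho^2\int_{\R^2}\frac{1-\cos\xi_1}{|\xi|^4+\lambda\rho^4}\,\dd\xi
 \ge d_0^2\int_{\R^2}\frac{1-\cos\xi_1}{|\xi|^4+16R^4\lambda}\,\dd\xi
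 \longrightarrow\infty
\]
by monotone convergence, since $(1-\cos\xi_1)/|\xi|^4$ is not integrable at
$0$. Also $G_\lambda(x)/G_\lambda(0)=G_1(\lambda^{1/4}x)/G_1(0)$, so
$\theta/g\to0$. Hence
\[
 \det Q=(g+b_1)(g+b_2)-(g-\theta)^2=2g\theta\,(1+o(1)).
\]
Lemma~\ref{lem:fields} says that $u_0=1+O(1/g)$ on $\B$. By Cramer's rule,
\[
 \frac{\det Q}{g}\,A_j=(g+b_{3-j})\,u_0(x_j)-(g-\theta)\,u_0(x_{3-j})
 =\theta+O(1).
\]
Therefore $\det Q\to\infty$ and $A_j\to1/2$.
\end{proof}

\begin{theorem}[Seven readings]\label{thm:seven}
There is $\lambda_0=\lambda_0(R,d_0,b^*)>0$ with the following property. For
each $0<\lambda<\lambda_0$, the map
\[
 \mathcal M_\lambda(p)=
 \bigl(-g\,\langle a_k,F_\lambda(p)a_0\rangle\bigr)_{k=0}^6
\]
is defined on $\mathcal C$, and there are $c_\lambda,C_\lambda>0$ such that
\[
 c_\lambda d_2(p,\wt p)\le|\mathcal M_\lambda(p)-\mathcal M_\lambda(\wt p)|
 \le C_\lambda d_2(p,\wt p)\qquad(p,\wt p\in\mathcal C).
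\]
If $\mathcal C$ has an interior exchange loop, every continuous injective
measurement map on it has at least seven real components. Hence seven is the
least count that serves all compact classes \eqref{eq:class}.
\end{theorem}
\begin{proof}
Take $\lambda$ as in Lemma~\ref{lem:charges}. Let $A,\wt A$ be the vectors
\eqref{eq:charges} for $p,\wt p$, and put
\[
 \nu=\sum_{j=1}^2\bigl(A_j\delta_{x_j}-\wt A_j\delta_{y_j}\bigr),\qquad
 \eta=\max_{0\le k\le6}|\nu(\varphi_k)|.
\]
By \eqref{eq:response},
$\mathcal M_\lambda(p)-\mathcal M_\lambda(\wt p)=(\nu(u_k))_{k=0}^6$. In the
next two paragraphs $C$ depends only on $R$ and $d_0$.

On a polynomial in $z$ of degree at most three with bounded coefficients,
$\nu$ has modulus at most $C\eta$. Now
\[
 \nu\bigl((z-x_1)(z-x_2)(z-y_{3-j})\bigr)
 =-\wt A_j(y_j-x_1)(y_j-x_2)(y_j-y_{3-j}),
\]
so $|y_j-x_1||y_j-x_2|\le C\eta$. The same holds with $X$ and $Y$
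interchanged. Lemma~\ref{lem:match} gives a labeling with
$|x_j-y_j|\le C\eta$. Next,
\[
 \nu(z-x_{3-j})=(A_j-\wt A_j)(x_j-x_{3-j})
   +\wt A_1(x_1-y_1)+\wt A_2(x_2-y_2).
\]
It follows that
\begin{equation}\label{eq:prony}
 |x_j-y_j|+|A_j-\wt A_j|\le C\eta\qquad(j=1,2).
\end{equation}

Consequently $|\nu(f)|\le C\eta\|f\|_{C^1(\B)}$ for all $f\in C^1(\B)$. With
$f=\varphi_k-u_k$ this gives
\[
 \eta\le|\mathcal M_\lambda(p)-\mathcal M_\lambda(\wt p)|+C\sqrt\lambda\,\eta.
\]
Choose $\lambda_0$ so small that also $C\sqrt{\lambda_0}\le1/2$. Then
$\eta\le2|\mathcal M_\lambda(p)-\mathcal M_\lambda(\wt p)|$.

Now fix $\lambda<\lambda_0$. Solving \eqref{eq:charges} for $b_j$ gives
\[
 b_j=\frac{g\,u_0(x_j)-G(x_1-x_2)A_{3-j}}{A_j}-g,
\]
a Lipschitz function of $(X,A)\in\B^2\times[1/4,3/4]^2$. Together with
\eqref{eq:prony} this proves the lower bound. The upper bound holds because
$W_X$ and $Q$ are bounded Lipschitz functions of the labeled configuration and
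$\det Q\ge1$. Proposition~\ref{prop:six} gives the last two assertions.
\end{proof}

In particular, a member of $\mathcal C$ that fits the seven readings to within
the noise level $\varepsilon$ lies within $2\varepsilon/c_\lambda$ of the true
configuration.

\section{Collision rates at a fixed shift}\label{sec:collision}

Fix any $\lambda>0$ and any orthonormal basis of $\Y$. Let $P_m$ be the
orthogonal projection onto the span of its first $m$ vectors. For
$0<b_-<b_+<\infty$, let $\mathcal P(h)$ be the class of unordered
configurations with
\[
 x_1,x_2\in K,\qquad|x_1-x_2|\ge h,\qquad b_1,b_2\in[b_-,b_+].
\]
The response is defined on this class, since
$\det Q\ge(g+b_-)^2-g^2>0$. From now on constants may depend on
$K,R,\gamma,\lambda$, the basis and the bounds on $b$. They never depend
on $h$.

\subsection{An inequality for three point masses}

For a compactly supported measure or distribution $\nu$, write
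$[\nu]=\max_{|\beta|\le2}|\nu(x^\beta)|$, where $x^\beta$ runs over the six
real monomials of degree at most two.

\begin{lemma}[Three nodes]\label{lem:three}
There are $m_0$ and $C$ such that, for all $z_1,z_2,z_3\in K$ and all real
$c_1,c_2,c_3$, the measure $\nu=\sum_ic_i\delta_{z_i}$ satisfies
\[
 [\nu]\le C\,\Bigl\|P_{m_0}\sum_ic_iw(z_i)\Bigr\|.
\]
\end{lemma}
\begin{proof}
We first show that, whatever the distances between the nodes,
\begin{equation}\label{eq:interp}
 |\nu(f)|\le C[\nu]\,\|f\|_{C^2(\B)}.
\end{equation}
We have $f(x)=f(z_1)+\sum_k(x-z_1)^{(k)}f_k(x)$ with
$f_k(x)=\int_0^1\partial_kf(z_1+t(x-z_1))\,\dd t$. Applying the same formula
to each $f_k$ at $z_2$ gives
\[
 f(x)=f(z_1)+\sum_k(x-z_1)^{(k)}
 \Bigl(f_k(z_2)+\sum_l(x-z_2)^{(l)}f_{kl}(x)\Bigr),
\]
with $|f_k|,|f_{kl}|\le\|f\|_{C^2(\B)}$. Replacing $f_{kl}(x)$ by
$f_{kl}(z_3)$ leaves the values at $z_1,z_2,z_3$ unchanged. It produces a
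quadratic polynomial with coefficients at most $C\|f\|_{C^2(\B)}$, and
\eqref{eq:interp} follows.

If the lemma were false, there would be measures $\nu_m$ of this form with
$[\nu_m]=1$ and $\|P_m\nu_m(w)\|<1/m$. By \eqref{eq:interp} they are bounded
in the dual of the separable space $C^2(\B)$. Along a subsequence the three
nodes converge and $\nu_m$ has a weak-$*$ limit $T$. Then $[T]=1$, and $T$ is
a distribution of order at most two supported in at most three points.

If $a\in\operatorname{ran}P_n$, then
$\nu_m(u_a)=\langle a,P_m\nu_m(w)\rangle$ for $m\ge n$, so $T(u_a)=0$. The map
$a\mapsto u_a$ is bounded from $\Y$ to $C^2(\B)$, so this extends to all
$a\in\Y$. By Lemma~\ref{lem:unique}, $G*T$ vanishes outside a finite set. Its
Fourier transform $\widehat T/(|\xi|^4+\lambda)$ is $O((1+|\xi|)^{-2})$, so
$G*T\in L^2(\R^2)$. Hence $G*T=0$ and $T=0$, contrary to $[T]=1$.
\end{proof}

\subsection{Isolating inputs and the global estimate}

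\begin{theorem}[Inverse rates for strengths of either sign]\label{thm:upper}
Let $P=P_{m_0}$, with $m_0$ from Lemma~\ref{lem:three}, and let $b^*<\infty$.
There is $C$ with the following property. Suppose that $p=(X,b)$ and
$\wt p=(Y,\wt b)$ have sites in $K$, separations at least $h>0$, inverse
strengths of modulus at most $b^*$, and invertible matrices $Q,\wt Q$. Then
one permutation $\pi$ gives
\begin{equation}\label{eq:upper}
 \|X-Y_\pi\|\le Ch^{-2}D,\qquad\|b-\wt b_\pi\|\le Ch^{-3}D,
\end{equation}
where $D=\|P(F(p)-F(\wt p))P\|$. In particular \eqref{eq:upper} holds on
$\mathcal P(h)$ for every $h>0$, and
$d_2(p,\wt p)\le C'h^{-3}\|F(p)-F(\wt p)\|$.
\end{theorem}
\begin{proof}
Put $v=Pw$ and $V=PW_X$, so that $PF(p)P=-VQ^{-1}V^*$. Apply
Lemma~\ref{lem:three} to $c_1\delta_{x_1}+c_2\delta_{x_2}$, tested on
$z-x_{3-j}$. Apply it also to $\delta_y-c_1\delta_{x_1}-c_2\delta_{x_2}$,
tested on $(z-x_1)(z-x_2)$. For all $c\in\R^2$ and $y\in K$ we obtain
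\begin{equation}\label{eq:two}
 h|c_j|\le C\|Vc\|,\qquad |y-x_1||y-x_2|\le C\|v(y)-Vc\|.
\end{equation}

\emph{Isolating inputs.} By the first inequality, the least singular value of
$V$ is at least $h/C$. Let $e_1,e_2$ be the standard basis of $\R^2$ and put
$a_j=V(V^*V)^{-1}Qe_j$. Then $V^*a_j=Qe_j$. Since $\|Q\|\le b^*+2g$,
\begin{equation}\label{eq:inputs}
 \|a_j\|\le C/h,\qquad PF(p)Pa_j=-v(x_j),\qquad
 \langle a_j,v(x_j)\rangle=b_j+g.
\end{equation}
Define $\wt a_j$ in the same way from $\wt p$, and put
$E=P(F(p)-F(\wt p))P$.

\emph{Positions.} We have $E\wt a_j=v(y_j)-Vc$ with $c=Q^{-1}V^*\wt a_j$. The
second inequality in \eqref{eq:two} gives
\[
 |y_j-x_1||y_j-x_2|\le C\|E\wt a_j\|\le CD/h.
\]
The same holds with $p$ and $\wt p$ interchanged. By Lemma~\ref{lem:match} we
can label $\wt p$, and with it the $\wt a_j$, so that $|x_j-y_j|\le CD/h^2$.

\emph{Strengths.} Since $F(p)$ is self-adjoint, \eqref{eq:inputs} gives
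\[
 \langle a_j,E\wt a_j\rangle
   =\langle a_j,v(y_j)\rangle-\langle\wt a_j,v(x_j)\rangle,\qquad
 b_j-\wt b_j=\langle a_j,v(x_j)\rangle-\langle\wt a_j,v(y_j)\rangle.
\]
Subtracting, we find
\begin{equation}\label{eq:reciprocity}
 b_j-\wt b_j=\langle a_j,E\wt a_j\rangle
   +\langle a_j+\wt a_j,\,v(x_j)-v(y_j)\rangle.
\end{equation}
The first term has modulus at most $CD/h^2$. As $v$ is Lipschitz on $\B$, the
second has modulus at most $Ch^{-1}|x_j-y_j|\le CD/h^3$. Since $h\le2R$ and
$D\le\|F(p)-F(\wt p)\|$, all the assertions follow.
\end{proof}

The vectors $a_j$ and $\wt a_j$ depend on the configurations, but they occur
only in the proof. The measured matrix is $PFP$, and $P$ was chosen without
reference to $p$, $\wt p$ or $h$.

\subsection{Lower bounds and the noise threshold}

Let $C_{\rm pos}(h)$, $C_b(h)$ and $C_{\rm joint}(h)$ be the suprema, over
distinct $p,\wt p\in\mathcal P(h)$, of the ratios of
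\[
 d_{\rm pos}(p,\wt p)=\min_\pi\|X-Y_\pi\|,\qquad
 d_b(p,\wt p)=\min_\pi\|b-\wt b_\pi\|,\qquad d_2(p,\wt p)
\]
to $\|F(p)-F(\wt p)\|$.

\begin{theorem}[Sharpness]\label{thm:lower}
Let $K$ contain a disk. For all small $h$ there are
$p,\wt p\in\mathcal P(h)$ with
\[
 \|F(p)-F(\wt p)\|\asymp h^3,\qquad d_{\rm pos}(p,\wt p)\asymp h,\qquad
 d_b(p,\wt p)\asymp1.
\]
Hence $C_{\rm pos}(h)\asymp h^{-2}$ and
$C_b(h)\asymp C_{\rm joint}(h)\asymp h^{-3}$. All of this remains true with
$PFP$ in place of $F$.
\end{theorem}
\begin{proof}
Let $x_0$ be the centre of the disk and $e$ a unit vector. Choose $L$ with
$b_-<2L<b_+$, and then $s_0>1$ with $b_-<L(1+s_0^{-2})$ and
$L(1+s_0^2)<b_+$. For $1\le s\le s_0$ define a configuration $p_s$ by
\[
 (\tau_1,\tau_2)=(s,-1/s),\qquad x_j=x_0+h\tau_je,\qquad
 b_j=L+\Lambda\tau_j^2,
\]
where $\Lambda=L+g-G(x_1-x_2)$. All $O$-terms below are uniform in $s$. Since
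$\nabla G$ is bounded,
\[
 L\le\Lambda\le L+Ch,\qquad\partial_s\Lambda=O(h).
\]
The separation is $(s+1/s)h\ge2h$. So $p_s\in\mathcal P(h)$ for all
$s\in[1,s_0]$ once $h$ is small.

Because $\tau_1\tau_2=-1$, all four entries of $Q$ are given by
$Q_{ij}=g+L+\Lambda\tau_i\tau_j$. Thus $Q=Z\diag(g+L,\Lambda)Z^T$, where $Z$
has rows $(1,\tau_j)$. Define $\ell_0,\ell_1\in\Y$ by
$w(x_j)=\ell_0+\tau_j\ell_1$, that is, $W_X=(\ell_0,\ell_1)Z^T$. Then $Z$
cancels in \eqref{eq:response}:
\begin{equation}\label{eq:diagonal}
 F(p_s)=-\frac{\ell_0\ell_0^*}{g+L}-\frac{\ell_1\ell_1^*}{\Lambda}.
\end{equation}
Write $w(x_0+te)=w_0+tw_1+t^2w_2+t^3k(t)$ with $k$ smooth. Both $\tau_j$
satisfy $\tau^2=1+(s-1/s)\tau$, so
\[
 \ell_0=w_0+h^2w_2+h^3k_0,\qquad
 \ell_1=hw_1+h^2(s-1/s)w_2+h^3k_1,
\]
where $k_0,k_1$ solve $k_0+\tau_jk_1=\tau_j^3k(h\tau_j)$ for $j=1,2$. As
$\tau_1-\tau_2\ge2$, the vectors $k_0,k_1$ and their $s$-derivatives are
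bounded. Therefore
\[
 \ell_0=O(1),\qquad\partial_s\ell_0=O(h^3),\qquad
 \ell_1=O(h),\qquad\partial_s\ell_1=O(h^2).
\]
Differentiating \eqref{eq:diagonal} gives $\partial_sF(p_s)=O(h^3)$, whence
\begin{equation}\label{eq:close}
 \|F(p_s)-F(p_1)\|\le C_1(s-1)h^3,
\end{equation}
with $C_1$ independent of $s$ and $h$.

The site $x_0+she$ of $p_s$ is at distance at least $(s-1)h$ from both sites
$x_0\pm he$ of $p_1$. Its inverse strength exceeds both inverse strengths of
$p_1$ by at least $(s^2-1)L-Ch$. For fixed $s>1$ and small $h$ we thus have
\begin{equation}\label{eq:far}
 (s-1)h\le d_{\rm pos}(p_s,p_1)\le Ch,\qquad
 (s-1)L\le d_b(p_s,p_1)\le C.
\end{equation}
Take $p=p_{s_0}$ and $\wt p=p_1$. By Theorem~\ref{thm:upper}, the lower bound
on $d_b$ forces $D\ge ch^3$ for some $c>0$. By \eqref{eq:close},
$D\le\|F(p)-F(\wt p)\|\le Ch^3$. This pair bounds the three suprema from
below, for both kinds of data, and Theorem~\ref{thm:upper} bounds them from
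above.
\end{proof}

\begin{corollary}[Noise threshold]\label{cor:noise}
Let $K$ contain a disk. Suppose that $F(p)$, or $PF(p)P$, is known up to an
error of operator norm at most $\eta(h)$. An estimator with position error
$o(h)$ and strength error $o(1)$, under one relabeling and uniformly on
$\mathcal P(h)$, exists exactly when $\eta(h)=o(h^3)$.
\end{corollary}
\begin{proof}
Suppose $\eta=o(h^3)$. Select any member of $\mathcal P(h)$ whose exact data
are within $\eta$ of the observation; the true configuration is one. Then
$D\le2\eta$, and \eqref{eq:upper} gives the required errors.

Otherwise $\eta(h)\ge\varepsilon h^3$ for some $\varepsilon>0$ along a
sequence $h\to0$. Fix $s\in(1,s_0]$ with $C_1(s-1)\le\varepsilon$. By
\eqref{eq:close}, the exact data of $p_1$ are also a possible observation of
$p_s$. By \eqref{eq:far} and the triangle inequality, any estimate from these
data has position error at least $(s-1)h/2$ for one of $p_1,p_s$. Likewise its
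error in $b$ is at least $(s-1)L/2$ for one of them.
\end{proof}

\end{document}
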